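\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\z{\zeta}
\def\zb{{\bar\zeta}}
\def\hK{\widehat K}
\def\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{defi}{Definition}

\title[Gromov hyperbolicity of generic domains]{On the Gromov hyperbolicity of the Kobayashi metric on generic domains in the almost complex case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generic smoothly bounded domain whose closure contains no entire curve is Gromov hyperbolic for the Kobayashi metric, in every dimension and for every almost complex structure. No pseudoconvexity is assumed. In real dimension four, the same holds for all such domains of finite type. We identify the Gromov boundary and give an application to the iteration of pseudo-holomorphic maps.
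\end{abstract}

\maketitle

\section{Introduction}
The pseudo-holomorphic discs of an almost complex manifold define its Kobayashi metric \cite{KO,Kr}. This metric can rarely be computed, but one may hope to describe its large scale geometry. Z. Balogh and M. Bonk \cite{BB} showed that it is Gromov hyperbolic on bounded strictly pseudoconvex domains of $\C^n$. After the work of F. Bertrand \cite{Be} in real dimension four, L. Blanc-Centi \cite{BC} proved the same for strictly $J$-convex regions $D\subset(\R^{2n},J)$ with connected boundary, and identified their Gromov boundary with $\partial D$. F. Bertrand and H. Gaussier \cite{BG} extended this to manifolds and showed that the boundary of such a region is always connected.

In $\C^n$, strict pseudoconvexity has been weakened to finite type for convex and $\C$-convex domains \cite{Zi,Sa}, and for pseudoconvex domains of dimension two \cite{Fi} or of Levi corank one \cite{Zh}. Non-pseudoconvex examples were obtained in \cite{NTT} by removing compact sets from Gromov hyperbolic domains.

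\bigskip

We show here that, generically, no convexity is needed. Let $(M,J)$ be a smooth almost complex manifold of real dimension $2n\ge4$. We consider domains $D\Subset M$ such that
\begin{equation}\tag{$*$}
\text{every $J$-holomorphic map $\C\to\overline D$ is constant.}
\end{equation}
By Brody's argument, this says exactly that the Kobayashi pseudodistance $d_K$ is a distance on $D$ and on its small perturbations. It holds if there is a strictly $J$-plurisubharmonic function near $\overline D$, hence for all bounded domains of $\C^n$ and all strictly $J$-convex regions.

\begin{theo}\label{generic}
The set of domains $D\Subset M$ with $\cC^\infty$ boundary which satisfy $(*)$ has a subset, open for the $\cC^4$ topology and dense for the $\cC^\infty$ topology, all of whose elements are Gromov hyperbolic for the Kobayashi metric. This subset contains all the domains of the set with strictly $J$-convex boundary.
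\end{theo}

The subset is explicit. Let $\rho$ be a defining function of $D$. Call $p\in\partial D$ a {\em weak point} if the Levi form of $\partial D$ at $p$ is positive semidefinite but not definite. A weak point is {\em ordinary} if the $4$-jet of $\rho$ at $p$ satisfies the nondegeneracy condition of Definition \ref{def:ord}; this condition allows any corank. Fix $o\in D$ and set
$$\partial_\infty D=\{p\in\partial D:\ d_K(o,x)\to\infty\text{ as }x\to p\}.$$

\begin{theo}\label{main}
Let $D\Subset M$ be a domain satisfying $(*)$, with a defining function $\rho$ of class $\cC^2$. Assume that $\rho$ is $\cC^\infty$ near every weak point $p$, and that
\begin{itemize}
\item either $p$ is ordinary,
\item or $n=2$ and $p$ is of finite type.
\end{itemize}
Then $(D,d_K)$ is Gromov hyperbolic, and its Gromov boundary is canonically homeomorphic to $\partial_\infty D$. This set contains the points where the Levi form is positive definite, and no point where it has a negative eigenvalue.
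\end{theo}

For a strictly $J$-convex region we get $\partial_\infty D=\partial D$. The space is then proper, hence geodesic, and we recover the theorem of \cite{BC}. In general $(D,d_K)$ is a length space which need not be complete. Since compact real analytic hypersurfaces of $\C^n$ are of finite type \cite{DF,DA}, we also obtain:

\begin{cor}\label{analytic}
Every bounded domain of $\C^2$ with smooth real analytic boundary, pseudoconvex or not, is Gromov hyperbolic for the Kobayashi metric.
\end{cor}

Theorem \ref{generic} does not extend to all smooth domains, since convex domains of infinite type are not Gromov hyperbolic \cite{Zi}. The restriction to $n=2$ in the finite type case and in Corollary \ref{analytic} cannot be removed either, by A. Edigarian's real analytic example in $\C^3$ \cite{Ed}. We do not decide which weak points lie in $\partial_\infty D$. For $n\ge3$, Theorem \ref{main} complements the results of \cite{Zi,Sa,Zh} without containing them.

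The description of the boundary has a dynamical consequence.

\begin{cor}\label{dyn}
Let $D$ be as in Theorem \ref{main} and let $F:D\to D$ be pseudo-holomorphic. Either all orbits of $F$ are $d_K$-bounded, or there is a unique $p\in\partial_\infty D$ such that $F^{k_i}(x)\to p$ whenever $x\in D$ and $d_K(o,F^{k_i}(x))\to\infty$.
\end{cor}

The proofs in \cite{BB,Be,BC,Fi} compare the Kobayashi metric with an explicit one. We use no such comparison. T. Wang and A. Zimmer \cite{WZ} observed that hyperbolicity follows if pushing curves inwards shortens them by a power of the ratio of the distances to the boundary (see also \cite{GW}). This property fails at pseudoconcave points. We restore it by replacing the distance of $x$ to the boundary with {\em the greatest depth that can be reached from $x$ at bounded Kobayashi cost}. Concavity then becomes useful: where this depth is small, the Levi form cannot be too negative, and Harnack's inequality applies to it along discs. The resulting picture resembles that of coned-off hyperbolic graphs \cite{KR,DT}.

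\bigskip

Section 2 gathers the tools. In Section 3 we deduce hyperbolicity from the modified contraction property (Theorem \ref{criterion}). Section 4 establishes that property and proves the statements above.

\section{Hyperbolic spaces and pseudo-holomorphic discs}
\subsection{Hyperbolicity}
In a metric space $(X,d)$, set $(x,y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$. The space is {\em Gromov hyperbolic} if $\min\{(x,z)_o,(z,y)_o\}-(x,y)_o$ is bounded above. A sequence $(x^i)$ {\em converges at infinity} if $(x^i,x^j)_o\to\infty$, and two such sequences are equivalent if $(x^i,y^i)_o\to\infty$. The classes form the {\em Gromov boundary}, in which $\xi_i\to\xi$ if and only if the extended product $(\xi_i,\xi)_o$ tends to infinity.

A length space quasi-isometric to a hyperbolic length space is hyperbolic, and the quasi-isometry preserves the condition $(x^i,y^i)_o\to\infty$. In a geodesic hyperbolic space, $(x,y)_o$ is, up to a bounded error, the distance from $o$ to a geodesic joining $x$ and $y$. These facts require no properness \cite{Va}. We use the following criterion, in Bowditch's form (see also \cite{MS}).

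\begin{prop}[{\cite[Proposition 3.1]{Bo}}]\label{bow}
Let $\mathcal G$ be a connected graph and $R\ge0$. Suppose that any two vertices $x,y$ lie in a given connected subgraph $S(x,y)$, and that
\begin{itemize}
\item $S(x,y)$ has diameter at most $R$ if $d_{\mathcal G}(x,y)\le1$;
\item $S(x,y)$ lies in the $R$-neighbourhood of $S(x,z)\cup S(z,y)$ for all $x,y,z$.
\end{itemize}
Then $\mathcal G$ is Gromov hyperbolic, and $S(x,y)$ is at uniformly bounded Hausdorff distance from every geodesic joining $x$ and $y$.
\end{prop}

\subsection{Discs}
From now on $D=\{\rho<0\}$ satisfies $(*)$, the function $\rho$ is $\cC^2$, and $d\rho\ne0$ on $\partial D=\{\rho=0\}$. We set $\delta=-\rho$ and fix a Hermitian metric on $M$. The letters $c,C$ denote positive constants depending only on $D$, $J$ and fixed auxiliary choices.

Let $\Delta_r=\{|\z|<r\}$ and $\Delta=\Delta_1$. A {\em disc} is a $J$-holomorphic map $f$, defined on $\Delta$ unless otherwise stated, and $f'=\partial f/\partial\Re\z$. Each $x\in\overline D$ is the centre of a chart, with bounds uniform in $x$, in which $J(x)$ is standard. In this chart, discs are the solutions of
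$$f_\zb+Q(f)\overline{f_\z}=0,\qquad Q(0)=0.$$
We freely use the interior elliptic estimates \cite{Si}: if $|f'|\le r\le1$ on $\Delta$, the derivatives of $f$ of each positive order are $O(r)$ on compact subsets. The next two lemmas are standard (see \cite{IR} and \cite{Br}).

\begin{lm}\label{perturb}
Fix $m\ge1$ and let $\|\cdot\|$ be the norm of $\cC^{m+1,1/2}(\overline\Delta)$. Let $f$ be a disc in one of these charts and $P$ a holomorphic polynomial map, with $\|f\|,\|P\|\le r$. If $r$ is small, there is a disc $g=f+P+E$ with $\|E\|\le Cr\|P\|$ and $\partial_\z^kE(0)=0$ for $0\le k\le m$.
\end{lm}

\begin{proof}
Let $T$ be the Cauchy--Green transform, corrected by a holomorphic polynomial so that $\partial_\z^k(T\varphi)(0)=0$ for $k\le m$. Set $\Psi(g)=g+T(Q(g)\overline{g_\z})$. Then $g$ is a disc if and only if $\Psi(g)$ is holomorphic. Since $\Psi-\mathrm{Id}$ is $Cr$-Lipschitz on the ball of radius $3r$, the contraction principle solves $\Psi(g)=\Psi(f)+P$ with the stated properties.
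\end{proof}

A {\em piece} of $f$ is a disc $\z\mapsto f(\z_0+\varrho\z)$ with $0<\varrho\le1-|\z_0|$.

\begin{lm}\label{piece}
Let $\Phi\ge0$ be a continuous function on tangent vectors, positively homogeneous of degree one. A disc $f$ with $\Phi(f'(0))>0$ has a piece $g$ such that $\Phi(g'(0))=\frac14\Phi(f'(0))$ and $\Phi(g')\le2\Phi(g'(0))$ on $\Delta$.
\end{lm}

\begin{proof}
Let $\z_0$ maximize $(\frac12-|\z|)\Phi(f'(\z))$ on $\overline\Delta_{1/2}$, and take $\varrho=\Phi(f'(0))/4\Phi(f'(\z_0))$. Then $\varrho\le\frac12(\frac12-|\z_0|)$, and maximality gives the bound.
\end{proof}

\subsection{Length and metric}
For $v\in T_xD$, let $K(v)$ be the infimum of the $\alpha>0$ for which a disc in $D$ satisfies $f(0)=x$ and $f'(0)=v/\alpha$. The function $K$ is upper semicontinuous \cite{Kr,IR}, and $d_K$ is the infimum of the $K$-lengths of piecewise $\cC^1$ paths.

There is a neighbourhood of $\overline D$ in which all discs satisfy $|f'(0)|\le C$. Otherwise Lemma \ref{piece}, followed by a dilation of the variable, would produce in the limit a nonconstant entire curve in $\overline D$. Thus $(*)$ is an open condition. Together with Lemma \ref{perturb}, this also gives
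\begin{equation}\label{rough}
c|v|\le K(v)\le C|v|/\delta(x),\qquad v\in T_xD.
\end{equation}

As $K$ need not be subadditive, we set, in any chart,
$$\hK(v)=\limsup_{y\to x,\ t\to0^+}\frac{d_K(y,y+tv)}{t}.$$
This does not depend on the chart, because $d_K$ is locally Lipschitz. It is a seminorm on $T_xD$ by the triangle inequality, and $c|v|\le\hK(v)\le K(v)$ by \eqref{rough} and semicontinuity. Along a $\cC^1$ path $\gamma$, the derivative of $d_K(\gamma(0),\gamma(t))$ is almost everywhere at most $\hK(\gamma'(t))$. Upper bounds for $\hK$ therefore integrate to upper bounds for $d_K$.

\section{A criterion for Gromov hyperbolicity on a bounded domain}
Fix a smooth compactly supported vector field $N$ with $d\rho(N)<0$ on $\partial D$. Let $\phi_s$ be its flow, and write $x_s=\phi_s(x)$. For $x\in\overline D$ and $0\le s\le1$, the depth $\delta(x_s)$ is comparable to $\delta(x)+s$. The {\em accessible depth} of $x\in D$ is
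$$h(x)=\sup\{\delta(y):\ d_K(x,y)\le2\}.$$

\begin{theo}\label{criterion}
Assume that there is $m\ge1$ such that
\begin{equation}\label{contr}
\hK(d\phi_s\,v)\le C\left(\frac{h(x)}{s}\right)^{1/m}K(v)
\end{equation}
for all $x\in D$, $v\in T_xD$ and $0<s\le1$. Then $(D,d_K)$ is Gromov hyperbolic. A sequence converges at infinity if and only if it tends to a point of $\partial_\infty D$, and this induces a homeomorphism from the Gromov boundary onto $\partial_\infty D$.
\end{theo}

\subsection{The inward flow}
This subsection does not use \eqref{contr}.

\begin{lm}\label{push}
There is $c_0>0$ with the following property. If $0<s\le1$ and $g:\Delta\to M$ is a disc with $g(0)\in D$, $|g'|\le c_0$ and $\rho\circ g\le c_0s$, then $\hK(d\phi_s\,g'(0))\le C$.
\end{lm}

\begin{proof}
Put $x=g(0)$ and fix a small $c_1>0$. If $\delta(x)+s\ge c_1$, use \eqref{rough}. Otherwise, work in the chart centred at $x$, where $x_s=sN(x)+O(s^2)$. Lemma \ref{perturb}, applied to $g(\z/2)$ and the constant $P=x_s$, gives a disc $\tilde g$ with $\tilde g(0)=x_s$ and
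$$\tilde g(\z)=g(\z/2)+sN(x)+O((c_0+c_1)s)\quad\text{in }\cC^1.$$
Near $\partial D$ we have $d\rho(N)\le-2c$. If $c_0,c_1$ are small, the mean value theorem gives $\rho\circ\tilde g\le c_0s-cs<0$. Hence $K(\tilde g'(0))\le1$. Finally $d\phi_s\,g'(0)=2\tilde g'(0)+O(s)$, and the error has bounded $\hK$-norm at $x_s$ by \eqref{rough}.
\end{proof}

If $f$ is any disc in $D$, the lemma applies to $f(c\z)$ for a fixed small $c$. There is thus $L\ge1$ such that, for $0\le s\le1$,
\begin{equation}\label{lip}
\hK(d\phi_s\,v)\le LK(v),\qquad d_K(x_s,y_s)\le L\,d_K(x,y).
\end{equation}
Since $d_K(y,y_s)\le Cs/\delta(y)$ by \eqref{rough}, it follows that
\begin{equation}\label{depth}
d_K(x,x_s)\le(L+1)\,d_K(x,y)+Cs/\delta(y)\qquad(x,y\in D).
\end{equation}

\subsection{The metric space $(D,d_K)$}
We now assume \eqref{contr}.

\begin{lm}\label{merge}
For each $R$ there is $R'$ such that $d_K(x,y)\le R$ and $d_K(x,x_s)\ge R'$, with $0<s\le1$, imply $d_K(x_s,y_s)\le1$.
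\end{lm}

\begin{proof}
Join $x$ to $y$ by a path of length less than $R+1$. For large $R'$, \eqref{depth} gives $\delta/s\le C/(R'-(L+1)(R+3))$ on the ball of centre $x$ and radius $R+3$. So $h/s$ is as small as we wish along the path, and we integrate \eqref{contr}.
\end{proof}

Let $R_0=1+\operatorname{diam}_{d_K}\phi_1(\overline D)$, and set
\begin{align*}
\sigma(x,y)&=\min\{s\in[0,1]:\ d_K(x_s,y_s)\le R_0\},\\
S(x,y)&=\{x_s,\,y_s:\ 0\le s\le\sigma(x,y)\}.
\end{align*}
By \eqref{lip}, $d_K(x_s,y_s)\le LR_0$ for $\sigma(x,y)\le s\le1$.

Let $\mathcal G$ be the graph with vertex set $D$ in which points at distance at most $R_0$ are adjacent. It is quasi-isometric to the length space $(D,d_K)$. The set $S(x,y)$ spans a connected subgraph, and it equals $\{x,y\}$ when $d_{\mathcal G}(x,y)\le1$.

To check the second condition of Proposition \ref{bow}, it suffices by symmetry to consider $x_s$ with $s\le\sigma(x,y)$. Put $t=\max\{\sigma(x,z),\sigma(z,y)\}$.
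\begin{itemize}
\item If $s\le\sigma(x,z)$, then $x_s\in S(x,z)$.
\item If $\sigma(x,z)<s\le t$, then $z_s\in S(z,y)$ and $d_K(x_s,z_s)\le LR_0$.
\item If $t<s<\sigma(x,y)$, then $d_K(x_t,y_t)\le2LR_0$ whereas $d_K(x_s,y_s)>1$. Lemma \ref{merge}, applied to $x_t,y_t$ and $s-t$, bounds $d_K(x_t,x_s)$, and $x_t$ falls under the previous cases. The value $s=\sigma(x,y)$ follows by continuity.
\end{itemize}
Hence $\mathcal G$ and $(D,d_K)$ are Gromov hyperbolic. Moreover,
\begin{equation}\label{product}
(x^i,y^i)_o\to\infty\iff d_K(o,S(x^i,y^i))\to\infty.
\end{equation}

\subsection{Boundary of $D$}
We make three observations, writing $\sigma_i=\sigma(x^i,y^i)$.

\smallskip
(i) {\em If $(x^i,y^i)_o\to\infty$, the Riemannian distance between $x^i$ and $y^i$ tends to $0$.} By \eqref{product}, $d_K(o,x^i_{\sigma_i})\to\infty$. Thus $\sigma_i\to0$, and $h\to0$ uniformly on the ball of centre $x^i_{\sigma_i}$ and radius $R_0+1$. For $s=1$, \eqref{contr} gives $|v|\le Ch^{1/m}K(v)$. So the Riemannian distance between $x^i_{\sigma_i}$ and $y^i_{\sigma_i}$ tends to $0$, and (i) follows.

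\smallskip
(ii) {\em If $x^i$ and $y^i$ tend to $p\in\partial_\infty D$, then $(x^i,y^i)_o\to\infty$.} For each $s>0$, both $x^i_s$ and $y^i_s$ tend to $p_s\in D$. Hence $\sigma_i\to0$ and the sets $S(x^i,y^i)$ shrink to $p$. We conclude by \eqref{product}.

\smallskip
(iii) {\em A sequence $(x^i)$ converging at infinity tends to a point of $\partial_\infty D$.} By (i) it has a limit $p\in\partial D$. Given $R$, fix $i$ such that $d_K(o,S(x^i,x^j))\ge R$ for all $j\ge i$, and then $s\in(0,1]$ such that $d_K(x^i,x^i_s)\le1$. If $s\le\sigma(x^i,x^j)$, then $d_K(o,x^j_s)\ge R$. Otherwise $d_K(x^i,x^j_s)\le LR_0+1$. Letting $j\to\infty$, we get $d_K(o,p_s)\ge R-LR_0-1$. But $d_K(o,x_s)\le L\,d_K(o,x)+C$ by \eqref{lip}, so $\liminf_{x\to p}d_K(o,x)\ge(R-C)/L$. As $R$ is arbitrary, $p\in\partial_\infty D$.

\smallskip
Taking limits thus defines a bijection $\iota$ from the Gromov boundary onto $\partial_\infty D$. Applying (i) and (ii) to points taken far enough along sequences representing $\xi_i$ and $\xi$, we see that $\xi_i\to\xi$ if and only if $\iota(\xi_i)\to\iota(\xi)$. This proves Theorem \ref{criterion}.

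\section{Generic domains equipped with the Kobayashi metric}
\subsection{Almost complex geometry}
We regard $(T_xM,J)$ as a complex vector space. The {\em Levi form} of a real function $F$ is the Hermitian form $\cL F(v)=\frac14dd^c_JF(v,Jv)$, so that $(F\circ f)_{\z\zb}=\cL F(f')$ for every disc. Its polarization is taken linear in the first variable. Let $H=\ker\partial\rho$ be the complex tangent bundle of the level sets of $\rho$ near $\partial D$. The Levi form of $\partial D$ is $\cL\rho|_H$.

On a small neighbourhood $U$ of $p\in\partial D$, complete $\omega^0=\partial\rho$ by smooth $(1,0)$-forms $\omega^1,\dots,\omega^{n-1}$ into a coframe. Let $Z_0,\dots,Z_{n-1}$ be the dual $(1,0)$-fields, and write $(d\omega^j)^{1,1}=\sum\gamma^j_{kl}\,\bar\omega^l\wedge\omega^k$. We identify $H_y$ with $\C^{n-1}$ and write $\cL\rho|_{H_y}$ as $A_y(v)=\langle A_yv,v\rangle$, where $A_y$ is a Hermitian matrix.

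For a disc $f$ in $U$ we always use the notation
$$u=\rho\circ f,\qquad a^j=\omega^j(f'),\qquad b=a^0=u_\z,\qquad a=(a^1,\dots,a^{n-1}).$$
As $f^*\omega^j=a^jd\z$, we have
\begin{equation}\label{frame}
(F\circ f)_\z=\sum_{j\ge0}a^jZ_jF,\quad (F\circ f)_\zb=\sum_{j\ge0}\bar a^j\bar Z_jF,\quad a^j_\zb=\sum_{k,l\ge0}\gamma^j_{kl}a^k\bar a^l,
\end{equation}
\begin{equation}\label{lap}
u_{\z\zb}=A_f(a)+\Re(\beta u_\z).
\end{equation}
Here $\beta$ is a linear combination of the $\bar a^j$, $j\ge0$, with coefficients given by those of $\cL\rho$.

Suppose that $\rho$ is smooth on $U$. The coframe is {\em adapted to} $x\in U$ if $\gamma^j_{kl}(x)=0$ for $j\ge1$. To adapt it, replace $\omega^j$ ($j\ge1$) by $\omega^j-\sum_kg^j_k\omega^k$, where $g^j_k$ is affine in fixed coordinates, $g^j_k(x)=0$ and $dg^j_k(x)=\sum_l\gamma^j_{kl}(x)\bar\omega^l$. The new coframe depends smoothly on $x$. For a disc centred at $x$, this operation changes neither $a(0)$ nor $a_\z(0)$.

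Let $v\in H_p$ lie in the kernel of the Levi form, and let $w\in H_p$. Choose a disc $f$ with $f(0)=p$, $f'(0)=v$, and a section $W$ of $H$ with $W(p)=w$. Set
$$\kappa(v,w)=\partial_\zb\big|_{\z=0}\,\cL\rho(f',W\circ f).$$
In a coframe adapted to $p$, the quantities $b$, $b_\zb$, $a_\zb$ and $A_fa$ vanish at $0$. Therefore
\begin{equation}\label{kappa}
\kappa(v,w)=\sum_{j\ge1}\bar v^j\big\langle(\bar Z_jA)_pv,w\big\rangle,
\end{equation}
which is independent of $f$ and $W$. Finally, let $\Theta$ be the determinant of $\cL\rho|_H$ with respect to the Hermitian metric. It is a smooth function near $p$.

\begin{defi}\label{def:ord}
A weak point $p$ is {\em ordinary} if every nonzero vector $v$ in the kernel of $\cL\rho|_{H_p}$ satisfies $\kappa(v,\cdot)\ne0$ or $\cL\Theta(v)\ne0$.

A point $p$ is {\em of finite type} if, for some $m\ge2$, no disc with $f(0)=p$ and $f'(0)\ne0$ satisfies $\rho\circ f=O(|\z|^{m+1})$.
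\end{defi}

For instance, the origin of $\C^n$ is ordinary for $\rho=\Re z_n+\sum_{j<n}(\Re z_j)^3$, where the Levi form is zero, and for $\rho=\Re z_n\pm|z_1|^4+\sum_{1<j<n}|z_j|^2$.

\subsection{Test discs and shallow discs}
Let $m\ge2$, with $m=2$ if $\rho$ is only $\cC^2$ near $p$.

\begin{lm}\label{test}
For $y\in U\cap\overline D$ and a unit vector $e\in\C^{n-1}$, there is a disc $\Gamma_{y,e}:\Delta_c\to M$ centred at $y$, uniformly bounded in $\cC^{m+1}$, for which
$$a(0)=e,\qquad a_\z(0)=0,\qquad\partial_\z^ku(0)=0\quad(1\le k\le m).$$
\end{lm}

\begin{proof}
In the chart centred at $y$, a disc $\Gamma$ satisfies $\partial_\z\overline\Gamma=-\overline{Q(\Gamma)}\,\Gamma_\z$. Hence $(b,a)=G(\Gamma)\Gamma_\z$ for a uniformly invertible matrix $G$. For $k<m$, the vector $\partial_\z^k(b,a)(0)$ is then $G(0)\partial_\z^{k+1}\Gamma(0)$ plus a polynomial, with bounded coefficients, in the $\partial_\z^j\Gamma(0)$, $j\le k$. The conditions are thus met by prescribing successively bounded values for $\partial_\z^k\Gamma(0)$, $k\le m$. Let $P$ be the holomorphic polynomial with these derivatives. Apply Lemma \ref{perturb} to $f=0$ and $P(c\z)$, and rescale.
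\end{proof}

For $v=re$ with $r\ge0$, set $\Gamma_{y,v}(\z)=\Gamma_{y,e}(r\z)$ and
$$\Lambda_m(y,v)=|v|^m+\sum_{j,l\ge1,\ j+l<m}\big|\partial_\z^j\partial_\zb^l(\rho\circ\Gamma_{y,v})(0)\big|.$$
For small $v$, Taylor's formula gives $\rho\circ\Gamma_{y,v}\le C\Lambda_m(y,v)$ on $\Delta$. Also $\Lambda_m(y,\theta v)\le\theta^m\Lambda_m(y,v)$ for $\theta\ge1$.

\begin{defi}
A disc $f:\Delta\to U\cap D$ with $|f'|\le1$ is {\em $\eta$-shallow} if $\delta\le\eta$ at all points within Kobayashi distance $1$ of a point of $f(\Delta)$.
\end{defi}

Pieces of $\eta$-shallow discs are $\eta$-shallow.

\begin{prop}\label{reduction}
Assume that, for some neighbourhood $U$ of $p$ and all $\eta>0$, every $\eta$-shallow disc satisfies
\begin{equation}\label{key}
|b(0)|+\Lambda_m(f(0),a(0))\le C\eta.
\end{equation}
Then \eqref{contr} holds for $x$ near $p$.
\end{prop}

\begin{proof}
Put $\eta=h(x)$ and $\theta=\varepsilon(s/\eta)^{1/m}$, where $\varepsilon$ is a small constant. If $\theta\le1$, use \eqref{lip}. Suppose $\theta>1$. Any disc in $D$ centred at $x$ becomes $\eta$-shallow when $\z$ is replaced by $c\z$. It is thus enough to show that $\hK(d\phi_sf'(0))\le C/\theta$ for $\eta$-shallow discs $f$ centred at $x$.

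Write $f'(0)=v_H+v_N$, where $v_H\in H_x$ has coordinates $a(0)$. Then $|v_N|\le C|b(0)|\le C\eta$, so $\hK(d\phi_sv_N)\le C\eta/s\le C/\theta$. Next, $\Lambda_m(x,\theta a(0))\le C\varepsilon^ms$. For small $\varepsilon$, the disc $\Gamma_{x,\theta a(0)}$ is therefore defined on $\Delta$ and satisfies the hypotheses of Lemma \ref{push}. This gives $\hK(d\phi_sv_H)\le C/\theta$.
\end{proof}

\begin{lm}\label{easy}
If the Levi form at $p$ has a negative eigenvalue, then $h\ge c$ near $p$. If it is positive definite, then \eqref{key} holds with $m=2$.
\end{lm}

\begin{proof}
We have $\rho\circ\Gamma_{y,e}=\rho(y)+A_y(e)|\z|^2+o(|\z|^2)$, uniformly in $y$. If $A_p(e)<0$ and $y\in D$ is near $p$, then $\rho\circ\Gamma_{y,e}<-c|\z|^2$ on a disc of fixed radius. This gives the first claim.

In the second case, $\rho+C\rho^2$ is strictly plurisubharmonic near $p$. Integration by parts gives $\int_{\Delta_{1/2}}|g'|^2\le C\eta$ for all $\eta$-shallow discs $g$. Let $g$ be the piece of $f$ given by Lemma \ref{piece} for $\Phi=|\cdot|$. By the elliptic estimates, $|g'|\ge\frac18|f'(0)|$ on a fixed disc, so $|f'(0)|^2\le C\eta$. Applying this to pieces of $f$, we get $|f'|^2\le C\eta$ on $\Delta_{1/2}$. There $|u|+|u_{\z\zb}|\le C\eta$, whence $|b(0)|\le C\eta$.
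\end{proof}

\subsection{Points of finite type in dimension four}
\begin{prop}\label{finite}
If $n=2$ and $p$ is of finite type, then \eqref{key} holds with the integer $m$ of Definition \ref{def:ord}.
\end{prop}

\begin{proof}
Here $A$ is a real function $\lambda$. For a word $I$ of length $|I|$ in $Z=Z_1$ and $\bar Z$, let $\lambda_I$ be the corresponding derivative of $\lambda$.

Differentiate \eqref{lap} $k-2$ times, using \eqref{frame}. Each term on the right contains as a factor either some $\lambda_I$ with $|I|\le k-2$, or a derivative of $u$ of order between $1$ and $k-1$. By induction, the derivatives of $\rho\circ\Gamma_{y,e}$ at $0$ of order $k$, $1\le k\le m$, are $O(\sum_{|I|\le k-2}|\lambda_I(y)|)$. The type assumption thus forces $\lambda_I(p)\ne0$ for some $|I|\le m-2$. After shrinking $U$ we get, for bounded $v$,
\begin{equation}\label{catlin}
\Lambda_m(y,v)\le C\sum_{|I|\le m-2}|\lambda_I(y)|\,|v|^{|I|+2}.
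\end{equation}
Following Catlin \cite{Ca}, set for $0<t\le1$
$$\frac1{\tau(y,t)}=\max_{|I|\le m-2}\left(\frac{|\lambda_I(y)|}t\right)^{\frac1{|I|+2}},\qquad\Phi_t(f')=\frac{|b|}t+\frac{|a|}{\tau(f,t)}.$$
Then $ct^{1/2}\le\tau(y,t)\le Ct^{1/m}$.

Suppose that \eqref{key} fails along a sequence of discs, whose index we omit. Let $t$ be the geometric mean of $\eta$ and of the left side of \eqref{key}, which is bounded. Then $t\to0$, $\eta/t\to0$, and eventually $\Phi_t(f'(0))\ge1$ by \eqref{catlin}. Passing to pieces, we may assume that $\Phi_t(f'(0))=\frac14$ and $\Phi_t(f')\le\frac12$. Put
$$\tau=\tau(f(0),t),\qquad\alpha=a/\tau,\qquad\ell_I=\tau^{|I|+2}\lambda_I(f)/t,\qquad\ell=\max_{|I|\le m-2}|\ell_I|.$$
We have $\ell(0)=1$, and $\ell_I=O(\tau)$ for $|I|=m-1$. Since $|b|\le t$, \eqref{frame} gives for $|I|\le m-2$
\begin{equation}\label{system}
\partial_\z\ell_I=\alpha\,\ell_{ZI}+O(\tau^2),\qquad\partial_\zb\ell_I=\bar\alpha\,\ell_{\bar ZI}+O(\tau^2).
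\end{equation}
Wherever $\frac12\le\ell\le2$, the bound on $\Phi_t$ gives $|\alpha|\le1$, so the gradients in \eqref{system} are bounded. Hence $\frac12\le\ell\le2$ on a fixed disc $\Delta_c$. On this disc $|f'|=O(\tau)$, and
$$\alpha_\zb=O(\tau),\qquad(u/t)_{\z\zb}=\ell_\emptyset|\alpha|^2+O(\tau).$$
The function $u/t$ tends uniformly to $0$ and has bounded Laplacian, so $b(0)/t\to0$. After extraction, $\alpha$ and the $\ell_I$ converge locally uniformly on $\Delta_c$. The limits satisfy $|\alpha(0)|=\frac14$ and $\ell_\emptyset|\alpha|^2=0$. By induction on $|I|$, the limit of \eqref{system} shows that all the $\ell_I$ vanish near $0$. This contradicts $\ell(0)=1$.
\end{proof}

\subsection{Ordinary points}
Now $n$ is arbitrary, $\rho$ is smooth near $p$, and $m=4$. Let $f$ be an $\eta$-shallow disc with $|f'|\le r\le1$. We use the coframe adapted to $x=f(0)$, and set
$$B(w;v)=\sum_{j\ge1}w^j\big\langle(Z_jA)_xv,v\big\rangle,\qquad B(v)=B(v;v).$$
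Along $f$ we have $\gamma^j_{kl}=O(r)$ for $j\ge1$. So, by \eqref{frame},
\begin{equation}\label{almost}
a_\zb=O(r^3),\qquad a_{\z\zb}=O(r^3)
\end{equation}
on compact subsets of $\Delta$. Integrating \eqref{lap} by parts against a fixed test function $\chi$ gives
\begin{equation}\label{mean}
\int\chi\,A_f(a)=O(\eta).
\end{equation}
The next two lemmas need no assumption on $p$. The first says that the Levi form is almost nonnegative along $f$.

\begin{lm}\label{concave}
For $y\in f(\Delta)$ and $v=O(r)$,
$$A_y(v)\ge-C\eta^{1/3}\big(|B(v)|+r^4\big)^{2/3}-C\eta^{1/2}r^2.$$
Moreover $\Lambda_4(x,v)\le C(|A_x(v)|+|B(v)|+r^4)$.
\end{lm}

\begin{proof}
For the test disc $\Gamma_{y,e}$ in the adapted coframe, \eqref{frame} and \eqref{lap} give
$$u_{\z\zb}(0)=A_y(e),\qquad u_{\z\z\zb}(0)=B(e)+O(r+|A_y(e)|).$$
At $y=x$, adapting the coframe does not alter the conditions of Lemma \ref{test}, and the second claim follows.

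Suppose that $A_y(e)=-\mu<0$. By Taylor's formula, $\rho\circ\Gamma_{y,e}\le\rho(y)-\mu|\z|^2/2$ on the disc of radius
$$\varrho=c\min\left\{\frac{\mu}{|B(e)|+r},\ \mu^{1/2}\right\}.$$
This disc is thus mapped into $D$, and $\Gamma_{y,e}(\varrho/2)$ is within Kobayashi distance $1$ of $y$. As $f$ is shallow, $\mu\varrho^2\le8\eta$. Hence $\mu\le C\eta^{1/3}(|B(e)|+r)^{2/3}+C\eta^{1/2}$, and we conclude by homogeneity.
\end{proof}

\begin{lm}\label{harnack}
On $\Delta_{1/4}$ we have $|b|+|A_f(a)|+|B(a)|\le C(\eta+r^4)$.
\end{lm}

\begin{proof}
Put $t=\eta+r^4$. All estimates are taken on compact subsets of $\Delta$. Since $|u|\le\eta$ and $u_{\z\zb}=O(r^2)$ in $\cC^1$, both $b$ and $b_\z$ are $O(\eta+r^2)$.

For a constant vector $v=O(r)$, let $q_v(\z)=A_{f(\z)}(v)$. By \eqref{frame},
\begin{equation}\label{deriv}
\partial_\z q_v=B(a;v)+O(t),\qquad\partial_\z^2q_v=B(a_\z;v)+O(t).
\end{equation}
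The Laplacian of $q_v$ is $O(r^2|v|^2)$ in $\cC^1$, so $q_v$ is harmonic up to an error $O(t)$ in $\cC^2$. By Lemma \ref{concave}, $q_v\ge-C\epsilon_v$, where $\epsilon_v=t^{1/3}|B(v)|^{2/3}+t$. Harnack's inequality and the derivative estimates for positive harmonic functions give a constant $C_1>0$ such that
$$|q_v(\z_1)|+|\partial_\z q_v(\z)|+|\partial_\z^2q_v(\z)|\le C_1q_v(\z_2)+C\epsilon_v$$
for all $\z,\z_1,\z_2\in\Delta_{3/4}$. Choose $v=a(\z)$ or $v=a_\z(\z)$. By \eqref{deriv}, one of the two derivatives on the left is $B(v)+O(t)$. By Young's inequality, $C\epsilon_v\le\frac12|B(v)|+Ct$. For these two choices of $v$ we thus have
\begin{equation}\label{compare}
\tfrac12|B(v)|+|q_v(\z_1)|\le C_1q_v(\z_2)+Ct.
\end{equation}

Consider $\psi(\z)=A_x(a(\z))$, and apply \eqref{compare} three times.
\begin{itemize}
\item With $v=a_\z(\z)$ and $\z_2=0$, it gives $A_x(a_\z)\ge-Ct$. By \eqref{almost}, $\psi_{\z\zb}=A_x(a_\z)+O(r^4)\ge-Ct$.
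\item With $v=a(\z)$, $\z_1=0$ and $\z_2=\z$, it gives $|\psi|\le C_1A_f(a)+Ct$. By \eqref{mean}, $\int_{\Delta_{1/2}}|\psi|\le Ct$. The sub-mean value inequality for $\psi+Ct|\z|^2$ then yields $\psi\le Ct$ on $\Delta_{3/8}$.
\item With $v=a(\z)$, $\z_1=\z$ and $\z_2=0$, it gives $|B(a)|+|A_f(a)|\le Ct$ on $\Delta_{3/8}$.
\end{itemize}
Finally, $u$ and $u_{\z\zb}-\Re(\beta u_\z)$ are $O(t)$ on $\Delta_{3/8}$, so the interior gradient estimate bounds $b$.
\end{proof}

It remains to compare $r^4$ with $\eta$.

\begin{prop}\label{ordinary}
If $p$ is an ordinary weak point, then \eqref{key} holds with $m=4$.
\end{prop}

\begin{proof}
It suffices to prove that $|f'(0)|^4\le C\eta$ for all $\eta$-shallow discs, when $U$ is small. Indeed, applying this to pieces gives $|f'|^4\le C\eta$ on $\Delta_{1/2}$. Lemmas \ref{harnack} and \ref{concave}, applied to $f(\z/2)$, then yield \eqref{key}.

If this bound fails, Lemma \ref{piece} gives a sequence of $\eta$-shallow discs converging uniformly to $p$, with
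$$|f'|\le r,\qquad|f'(0)|=r/2,\qquad\eta=o(r^4).$$
By the elliptic estimates, $r\to0$ and, after extraction, $a/r$ converges locally uniformly to some $\alpha$. The adapted coframes converge to the one adapted to $p$. By Lemma \ref{harnack}, $b$, $A_f(a)$ and $B(a)$ are $O(r^4)$ on $\Delta_{1/4}$. In particular $v=\alpha(0)\ne0$.

For $|w|\le r^2$ we still have $B(a+w)=O(r^4)$. Lemma \ref{concave} therefore gives, uniformly on $\Delta_{1/4}$,
$$A_f(a+w)\ge-o(r^4).$$
For $w=0$, this and \eqref{mean} show that $A_f(a)/r^4\to0$ in $L^1(\Delta_{1/5})$. For $w=-\varepsilon r^2A_fa/|A_fa|$ with $0<\varepsilon\le1$, it gives
$$2\varepsilon\,|A_fa|/r^2\le A_f(a)/r^4+C\varepsilon^2+o(1).$$
Hence the vector $A_fa/r^2$ is bounded and tends to $0$ in $L^1(\Delta_{1/5})$. We draw three conclusions.

First, $A_pv=\lim A_xa(0)/r=0$.

Second, by \eqref{frame} and \eqref{almost}, $\partial_\zb(A_fa/r^2)$ converges uniformly to $\sum_{j\ge1}\bar\alpha^j(\bar Z_jA)_p\alpha$. It also tends to $0$ as a distribution. By \eqref{kappa}, $\kappa(v,\cdot)=0$.

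Third, expanding the determinant in an orthonormal basis whose first vector is $a/|a|$ gives
$$|\Theta\circ f|\,|a|^2\le C\big(|A_f(a)|+|A_fa|^2\big).$$
Thus $(\Theta\circ f)/r^2\to0$ in $L^1$ near the origin. Its derivative $\partial_\z\partial_\zb$ equals $\cL\Theta(f'/r)$, which converges uniformly to $\cL\Theta_p(\alpha)$. So $\cL\Theta(v)=0$.

These three facts contradict Definition \ref{def:ord}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{generic}}
Assume the hypotheses of Theorem \ref{main}. Where $h\ge cs$, inequality \eqref{contr} follows from \eqref{lip}, for any $m$. This covers compact subsets of $D$ and, by Lemma \ref{easy}, a neighbourhood of each boundary point with a negative Levi eigenvalue. At every other boundary point, \eqref{key} holds by Lemma \ref{easy}, Proposition \ref{finite} or Proposition \ref{ordinary}, and Proposition \ref{reduction} applies. Taking a finite cover and the largest $m$, we obtain \eqref{contr} on $D$. Theorem \ref{criterion} gives the hyperbolicity and the description of the Gromov boundary.

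Near a point with a negative eigenvalue, $h\ge c$, so $d_K(o,\cdot)$ is bounded. A strictly $J$-convex boundary point is at infinite Kobayashi distance, by a theorem of Ivashkovich and Rosay \cite{IR}. This proves Theorem \ref{main}.

\medskip

For Theorem \ref{generic}, we take the domains having a smooth defining function all of whose weak points are ordinary. Consider the triples $(p,[v],j^4_p\rho)$ with $d\rho(p)\ne0$, where $(p,[v])$ lies in the complex projectivization of $TM$, a manifold of real dimension $4n-2$. Let $\Sigma$ be defined by
$$\rho(p)=0,\quad\partial\rho(v)=0,\qquad\cL\rho(v,\cdot)|_{H_p}=0,\qquad\kappa(v,\cdot)=0,$$
and let $\Sigma'\subset\Sigma$ be defined by $\cL\Theta(v)=0$. A weak point fails to be ordinary exactly when it comes from a triple of $\Sigma'$. The triples of $\Sigma'$ with positive semidefinite Levi form make up a closed set. Openness for the $\cC^4$ topology follows by compactness.

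We now count the equations. Take coordinates centred at $p$ in which $J(p)$ is standard, $H_p=\{z_n=0\}$ and $v=(1,0,\dots,0)$.
\begin{itemize}
\item The first two impose $3$ independent real conditions on the $1$-jet.
\item Adding a Hermitian quadratic polynomial to $\rho$ changes the Levi form at $p$ arbitrarily. So the third equation imposes $2n-3$ further conditions on the $2$-jet.
\item Adding $|z_1|^2\Re\sum_{j<n}c_j\bar z_j$ preserves the $2$-jet and changes $\kappa(v,\cdot)$ arbitrarily. So the fourth equation imposes $2n-2$ further conditions on the $3$-jet.
\end{itemize}
Thus $\Sigma$ is a submanifold of codimension $4n-2$. On $\Sigma$, the form induced by $\cL\rho$ on $H_p/\C v$ varies freely. The set where it degenerates is therefore a finite union of submanifolds of positive codimension. Off this set, adding $\varepsilon|z_1|^4$ to $\rho$ preserves $\Sigma$ and adds $\varepsilon\vartheta|z_1|^2+O(|z|^3)$ to $\Theta$, with $\vartheta\ne0$. This adds $\varepsilon\vartheta$ to $\cL\Theta(v)$. Hence $\Sigma'$ lies in a finite union of submanifolds of codimension at least $4n-1$.

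Given $\rho$, let $V$ be a finite dimensional space of smooth compactly supported functions whose $4$-jets span the jet space at every point near $\partial D$. The map $(\varphi,p,[v])\mapsto(p,[v],j^4_p(\rho+\varphi))$ is a submersion. So the preimage of $\Sigma'$ lies in finitely many manifolds of dimension less than $\dim V$, and its projection to $V$ has measure zero. For almost every small $\varphi\in V$, the domain $\{\rho+\varphi<0\}$ thus has only ordinary weak points, and it still satisfies $(*)$. This proves density, and Theorem \ref{generic} follows from Theorem \ref{main}.

\subsection{Dynamics of pseudo-holomorphic maps}
Corollary \ref{dyn} follows by an argument of Karlsson \cite{Ka}. The map $F$ does not increase $d_K$, so any two orbits stay at bounded distance and it is enough to consider that of $o$. Suppose that $R_k=d_K(o,F^k(o))$ is unbounded. Choose $n_i\to\infty$ with $R_{n_i}=\max_{k\le n_i}R_k$. For $k\le n_i$,
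$$2\big(F^k(o),F^{n_i}(o)\big)_o\ge R_k+R_{n_i}-R_{n_i-k}\ge R_k.$$
So $(F^{n_i}(o))$ converges at infinity. By hyperbolicity, every sequence $(F^{k_i}(o))$ with $R_{k_i}\to\infty$ converges at infinity and is equivalent to it. By Theorem \ref{criterion}, all these sequences tend to the same point of $\partial_\infty D$.

\end{document}
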